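\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathtools,stmaryrd,dsfont}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sh}{\mathbb{S}}
\newcommand{\1}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\sr}{\mathsf{r}}
\newcommand{\Kcl}{K^{\mathrm{cl}}}
\newcommand{\nn}[1]{\llbracket #1\rrbracket}
\newcommand{\jp}[1]{\langle #1\rangle}

\title[Exact exclusion and Stoner ferromagnetism]{Exact exclusion and Stoner ferromagnetism for wave functions vanishing on the diagonal set}
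\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider spin-$\frac12$ fermions in $\R^d$, $d\ge2$, with kinetic energy $(-\Delta)^s$ and a contact repulsion. We prove that for all sufficiently large $s$ the ground-state energy in the thermodynamic limit is exactly that of the free spinless Fermi gas, and that the ground states are saturated ferromagnets with a full Fermi sea. This holds at every density for wave functions vanishing on the diagonal set, and at all low densities for an arbitrarily weak repulsion.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Psi_N$ be a normalized wave function of $N$ fermions with $q$ spin states, confined to a cube $Q\subset\R^d$ at density $\rho=N/|Q|$. The Berezin--Li--Yau argument \cite{Berezin,LiYau} turns Pauli's principle into the kinetic energy bound
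\begin{equation}\label{eq:BLY}
\Bigl\langle\Psi_N,\sum_{i=1}^N(-\Delta_{x_i})^s\Psi_N\Bigr\rangle\ge q^{-2s/d}\Kcl\rho^{1+2s/d}|Q|,
\qquad \Kcl=\frac{d}{d+2s}\,\frac{(2\pi)^{2s}}{|B|^{2s/d}},
\end{equation}
where $B$ is the unit ball. The constant is sharp. The Lieb--Thirring inequality \cite{LT} is the local version of \eqref{eq:BLY}, in general with a smaller constant.

Larson, Lundholm and Nam \cite{LLN} showed that much less than antisymmetry is needed for a bound of this type. If $2s>d$, a Lieb--Thirring inequality holds for all wave functions which vanish on the diagonal set
\[
\triangle=\{(x_1,\dots,x_N):x_i=x_j\text{ for some }i\ne j\}.
\]
Their constant comes from a compactness argument, which does not tell how strong this kind of exclusion really is. For $d=s=1$ it is exactly as strong as that of spinless fermions \cite{Girardeau}, because $\triangle$ cuts the configuration space into chambers. For $d\ge2$ the complement of $\triangle$ is connected, and no such correspondence exists. This leads to the following

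\smallskip
\noindent\textbf{Question:} In dimension $d\ge2$, can vanishing on $\triangle$ produce \emph{exactly} the energy of spinless fermions?
\smallskip

We prove that the answer is \textbf{yes} for fermions of spin $\frac12$ when $s$ is large. Vanishing on $\triangle$ removes the entire factor $2^{-2s/d}$ from \eqref{eq:BLY}.

For these particles the question is a form of an old problem, that of \emph{metallic ferromagnetism}. A fully polarized state vanishes on $\triangle$ automatically, so a positive answer says that it is a ground state. Stoner \cite{Stoner} proposed that a short-range repulsion polarizes a Fermi sea in this way. The difficulty in proving it is that correlated unpolarized states can also avoid the repulsion. Indeed, for $s=1$ the ground state is unpolarized in one dimension \cite{LiebMattis}, and asymptotically so at low density in two and three dimensions \cite{LSS}.

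The classical rigorous examples of saturated ferromagnetism are lattice models. They have a single hole \cite{Nagaoka}, a flat band \cite{Mielke,Tasaki92}, or an insulating ground state \cite{Tasaki95}; see \cite{LiebHubbard,Tasaki98} for the metallic problem. Metallic examples were found by Tanaka and Tasaki \cite{TT07,TT16} and by Li, Lieb and Wu \cite{LLW}, in special multi-band models in which some parameters are infinite. We are not aware of an earlier proof for a translation-invariant continuum gas with contact repulsion.

Dispersion relations $|p|^{2s}$ with $s>1$ are used to model rhombohedral graphene, in which fully polarized metals have been observed \cite{Zhou}. Polarization for such flat-bottomed dispersions has been predicted in mean-field theory \cite{RGC} and in a model with a hard momentum cutoff \cite{ASB}.

\section{Main results}

Let $2s>d$. For $\Psi_N\in\bigwedge^NL^2(\R^d;\C^2)$ with components in $H^s(\R^{dN})$, and for $0<g\le\infty$, put
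\[
E_g[\Psi_N]=\Bigl\langle\Psi_N,\Bigl(\sum_{i=1}^N(-\Delta_{x_i})^s+g\sum_{i<j}\delta(x_i-x_j)\Bigr)\Psi_N\Bigr\rangle .
\]
The interaction is defined by the Sobolev trace theorem. For $g=\infty$ it is replaced by the condition $\Psi_N|_\triangle=0$. The Fermi momentum $k_F$ of the \emph{spinless} gas is defined by $\rho=(2\pi)^{-d}|B|k_F^d$.

\begin{theorem}[Exact exclusion]\label{thm:energy}
For every $d\ge2$ there is $s_0(d)$ such that the following holds for all real $s\ge s_0(d)$. Let $Q$ be a cube, $N\ge1$, $\rho=N/|Q|$, and
\begin{equation}\label{eq:g}
4s\,k_F^{2s-d}\le g\le\infty .
\end{equation}
Then every normalized $\Psi_N$ supported in $Q^N$ satisfies
\begin{equation}\label{eq:main}
E_g[\Psi_N]\ge\Kcl\rho^{1+2s/d}|Q| .
\end{equation}
\end{theorem}

The deficit in \eqref{eq:main} controls the magnetic order. Write
\[
e[\Psi_N]=k_F^{-d-2s}\bigl(|Q|^{-1}E_g[\Psi_N]-\Kcl\rho^{1+2s/d}\bigr),
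\]
and recall that $\frac14-\mathbf S_i\cdot\mathbf S_j$ projects particles $i$ and $j$ onto the spin singlet.

\begin{theorem}[Saturated ferromagnetism]\label{thm:ferro}
Under the same assumptions we have, for all $r\ge1$,
\begin{equation}\label{eq:ferro}
\frac1{Nr^d}\sum_{i<j}\Bigl\langle\Psi_N,\1\bigl(k_F|x_i-x_j|\le r\bigr)\bigl(\tfrac14-\mathbf S_i\cdot\mathbf S_j\bigr)\Psi_N\Bigr\rangle
\le C(d)\Bigl(r+\frac{r^2}s\Bigr)e[\Psi_N].
\end{equation}
Moreover, if $e[\Psi_N]\to0$ at fixed $\rho$, then the occupation of the momentum $p$, summed over both spins, tends to $\1(|p|<k_F)$ in the sense of distributions.
\end{theorem}

Some remarks are in order.

1. The bound \eqref{eq:main} is attained in the thermodynamic limit by polarized Slater determinants of plane waves, cut off smoothly near $\partial Q$. Hence the ground-state energy per volume is \emph{equal} to $\Kcl\rho^{1+2s/d}$ throughout the region \eqref{eq:g}. No limit in $s$, $g$ or $\rho$ is taken.

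2. In particular $e[\Psi_N]\to0$ for ground states, so by \eqref{eq:ferro} their thermodynamic limits contain no singlet pairs at any distance. This is what we mean by saturated ferromagnetism. We make no claim about the total spin in a finite box.

3. For $g=\infty$ the density is arbitrary. Since $2s>d$, any $g>0$ satisfies \eqref{eq:g} at low density.

4. We do not settle the Question in the full generality of \cite{LLN}. Spin $\frac12$ corresponds to spatial wave functions whose Young diagrams have at most two columns, and the case of unrestricted symmetry remains open. Our $s_0(d)$ is very large and we do not compute it. We also do not obtain the sharp constant in the local Lieb--Thirring inequality.

\smallskip
In Section~\ref{sec:strategy} we reduce both theorems to an inequality for translation-invariant states and explain the proof. Section~\ref{sec:algebra} contains the algebraic tools. In Section~\ref{sec:thin} we show that few particles near the Fermi surface are misaligned with their surroundings. This gives an approximate spinless Pauli principle in Section~\ref{sec:Pauli} and a bound on the spin stiffness in Section~\ref{sec:stiff}. Section~\ref{sec:end} concludes the proof.

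\section{General strategy}\label{sec:strategy}

By scaling we take $k_F=1$. We assume $s\ge d+2$. Momentum integrals are taken with respect to $(2\pi)^{-d}dp$, and $\jp y=(1+|y|^2)^{1/2}$. Constants $C,c$ and those in $\lesssim$ depend only on $d$ and on fixed cutoff functions, unless indicated. In particular they are \emph{independent of $s$}. We write $\Sh_t=\{p:||p|-1|\le t\}$.

\subsection*{Translation-invariant states}
Let $c_y=(c_{y,1},c_{y,2})$ be the annihilation field at $y\in\R^d$. Consider a translation- and gauge-invariant state $\langle X\rangle=\langle\Omega,X\Omega\rangle$ of this field, with GNS space $\cH$. We put
\[
\nn X=\|X\Omega\|,
\]
using the norm of $\C^2\otimes\cH$ if $X$ has two components. To a real symbol $f(p)$ we associate the field $f_y=\int\check f(y-x)c_x\,dx$. Its components have operator norm $\|f\|=\|f\|_{L^2}$. The total occupation $0\le n(p)\le2$ is defined by $\nn{f_y}^2=\int f^2n$. We assume that $\int|p|^{2s}n<\infty$. The operator
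\[
\eta(f_y,h_z)=f_{y,1}h_{z,2}-f_{y,2}h_{z,1}=\eta(h_z,f_y)
\]
removes a singlet pair.

Let $h$ be a Schwartz symbol with $h(p)=1+O(|p|^{d+1})$, and let $h^j(p)=h(2^{-j}p)$. Then
\begin{equation}\label{eq:tele}
\nn{\eta(h^{j+1}_y,h^{j+1}_0)-\eta(h^j_y,h^j_0)}\lesssim2^{jd/2}\Bigl(\int(h^{j+1}-h^j)^2n\Bigr)^{1/2},
\end{equation}
which is summable in $j\ge0$. This defines $\eta(c_y,c_0)\Omega=\lim_j\eta(h^j_y,h^j_0)\Omega$, and the same estimate shows that the limit is independent of $h$. The excess energy is
\[
\cE=\cP+\int_{|p|<1}w\,(1-n),\qquad
\cP=\int_{|p|>1}(|p|^{2s}-1)\,n+s\nn{\eta(c_0,c_0)}^2,
\]
where $w(p)=1-|p|^{2s}$. Its sign is not evident, since $n$ may exceed $1$.

\subsection*{Distance from a ferromagnet}
Fix a smooth nondecreasing function $\vartheta$ which equals $0$ on $(-\infty,1]$ and $\pi/2$ on $[2,\infty)$. For $0<t\le\frac14$ define inner and outer cutoffs of the Fermi ball by
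\[
u^t(p)=\sin\vartheta\Bigl(\frac{1-|p|}t\Bigr),\qquad\psi^t(p)=\cos\vartheta\Bigl(\frac{|p|-1}t\Bigr).
\]
Fix also smooth radial symbols $a$ and $R$ of norm one, supported in $\{|p|<\frac14\}$ and $\{\frac14<|p|<\frac12\}$ respectively. The field $a_z$ probes the spin near $z$, and the mode $R_0$, which we simply denote by $R$, serves as a reference spin. Set
\begin{align*}
\cN_t&=\int_{|p|\ge1+t}|p|^{d+1}n+\nn{\eta(c_0,c_0)}^2,&
\cD_t&=\nn{\eta(u^t_0,u^t_0)}^2+\nn{\eta(u^t_0,u^t_0)^*}^2+\cN_t,\\
G(z)&=\nn{\eta(a_z,a_0)}^2,&
G_t&=\int t^d\jp{tz}^{-d-3}G(z)\,dz .
\end{align*}
All of these vanish in a polarized Fermi sea. With $w_t=\min\{1,st\}$ we combine them into
\[
\cM=\sup_{0<t\le1/4}\bigl\{w_t(tG_t+\cD_t)+st\,\cN_t\bigr\},\qquad\mu_t=\cM/w_t .
\]
Thus $tG_t+\cD_t\le\mu_t$. Note that $\mu_t$ is nonincreasing and $t\mu_t$ is nondecreasing in $t$. We also have
\begin{equation}\label{eq:tails}
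st\,\cN_t\lesssim\cP,\qquad\nn{\eta(\psi^t_y,\psi^t_0)-\eta(c_y,c_0)}^2\lesssim\cN_t .
\end{equation}
The first bound holds because $st|p|^{d+1}\lesssim|p|^{2s}-1$ for $|p|\ge1+t$, and it shows that $\cM<\infty$. The second follows from \eqref{eq:tele} with $h=\psi^t$.

\begin{theorem}\label{thm:stat}
Let $d\ge2$ and $s\ge s_0(d)$. Then $\cM+\cP\le C\cE$ in every state as above. In particular, $\cE\ge0$.
\end{theorem}

\begin{proof}[Conclusion of Theorems~\ref{thm:energy} and~\ref{thm:ferro}]
Place independent copies of $\Psi_N$ in a periodic array of cubes separated by thin corridors, and average over translations. The corridors lower the density, which preserves \eqref{eq:g}. We rescale to $k_F=1$ and let their width tend to zero at the end.

In the resulting state, $\int|p|^{2s}n$ is the kinetic energy per volume. Choosing $\check h$ compactly supported in \eqref{eq:tele}, we see that $\frac14\nn{\eta(c_0,c_0)}^2$ is the expectation of $\sum_{i<j}\delta(x_i-x_j)$ per volume. Since $\int n=\int_B1$ and $g\ge4s$, we get $\cE\le e[\Psi_N]$ in the limit of thin corridors. This proves \eqref{eq:main}.

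In the same way, the number of singlet pairs per volume within distance $r$ is at most $\frac14\int_{|y|\le r}\nn{\eta(c_y,c_0)}^2dy$. By \eqref{eq:tails} and Lemma~\ref{lem:rigid}(a) below, this is
\[
\lesssim r^d(G_{1/(4r)}+\cD_{1/4})\lesssim r^d(r+r^2/s)\,\cM,
\]
which proves \eqref{eq:ferro}. Finally, $\cP$ controls $n$ outside the Fermi ball, and by Lemma~\ref{lem:rigid}(c), $\cM$ controls $\int v(1-n)$ for $v\in C_c^\infty(B)$. Since $0\le n\le2$, the last assertion follows.
\end{proof}

\subsection*{Idea of the proof}
Suppose first that all spins follow a classical texture $z(y)\in\C^2$, $|z|=1$. The one-body density matrix, summed over spin, then has the form $\sum_\alpha z_\alpha\gamma\bar z_\alpha$ with $0\le\gamma\le1$. Hence $n\le1$ and $\cE\ge0$. This is the double-exchange mechanism of Anderson and Hasegawa \cite{AH}.

Quantum spins do not obey $n\le1$. Since long spin waves cost arbitrarily little energy, no additive error can be tolerated, and the violation must be bounded by a \emph{small multiple of $\cM$}. A direct estimate gives only $C\cM$ for each dyadic shell $1-|p|\sim t$, and there are infinitely many shells. We improve this to $Ct^\eps\cM$. One reason for the gain is that for $d\ge2$ many patches of the Fermi surface see the same spin texture, which therefore acts almost classically on most of them (Lemma~\ref{lem:patch}). The other is that, by the contact condition, the removal of a misaligned particle leaves a localized hole, so that such particles cannot concentrate in a thin momentum shell (Lemma~\ref{lem:thin}).

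\section{Pair operators}\label{sec:algebra}

For a pair $F=(F_1,F_2)$ of operators put
\[
F^\perp=(F_2,-F_1),\qquad\tilde F=(F_2^*,-F_1^*),\qquad F\cdot X=F_1X_1+F_2X_2 .
\]
A \emph{mode} is a pair $e=\int\phi(x)c_x\,dx$ with $\phi\in L^2(\R^d)$. We write $\|e\|=\|\tilde e\|=\|\phi\|$ and $\sn(e)=e_1^*e_1+e_2^*e_2$. A \emph{spinor} is a pair of the form $e$ or $\tilde e$. For spinors $F,H$ the anticommutator $\sigma(F,H)=\{F_2,H_1\}=-\{F_1,H_2\}$ is a number, antisymmetric in $F$ and $H$, and $\sigma(f_y,\tilde h_z)=(fh)^\vee(y-z)$. We extend $\eta$ to spinors by
\[
\eta(F,H)=F\cdot H^\perp+\sigma(F,H)=\eta(H,F).
\]
Then $\eta(F,H)^*=-\eta(\tilde F,\tilde H)$ and $\eta(e,\tilde e)=\sn(e)-\|e\|^2$. The anticommutation relations give $[\eta(F,F'),H]=\sigma(F',H)F+\sigma(F,H)F'$, and therefore
\begin{equation}\label{eq:Lie}
\begin{aligned}
[\eta(F,F'),\eta(H,H')]={}&\sigma(F,H)\eta(F',H')+\sigma(F',H)\eta(F,H')\\
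&+\sigma(F,H')\eta(F',H)+\sigma(F',H')\eta(F,H).
\end{aligned}
\end{equation}
For mutually anticommuting spinors, direct expansion gives the Schouten identity
\begin{equation}\label{eq:Schouten}
F_\beta\,\eta(F',H)+F'_\beta\,\eta(H,F)+H_\beta\,\eta(F,F')=0 .
\end{equation}
Taking expectations in \eqref{eq:Lie}, we find for a mode $e$ that
\begin{align}
4\|e\|^2\bigl\langle\|e\|^2-\sn(e)\bigr\rangle&=\nn{\eta(\tilde e,\tilde e)}^2-\nn{\eta(e,e)}^2,\label{eq:occ1}\\
\bigl\langle\|e\|^2-\sn(e)\bigr\rangle&=\nn{\eta(\tilde e,\tilde R)}^2-\nn{\eta(e,R)}^2+\|e\|^2\langle\sn(R)-1\rangle,\label{eq:occ2}
\end{align}
where in \eqref{eq:occ2} $e$ is orthogonal to $R$.

\subsection*{Rigidity}
The next lemma is a quantitative form of the connectivity argument behind flat-band ferromagnetism \cite{Mielke,Tasaki92}.

\begin{lemma}[Rigidity]\label{lem:rigid}
There are integers $k,k'$, depending only on $d$, such that the following holds for $0<t\le\frac14$, with $u=u^t$ and $\psi=\psi^t$.
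\begin{enumerate}
\item[(a)] If $F,H\in\{\psi,u,\tilde u,a,\tilde a,R,\tilde R\}$, then
\[
\nn{\eta(F_y,H_0)}^2\lesssim\min\bigl\{\jp y^{2k}\cD_t,\ G(y)+\cD_t\bigr\}.
\]
\item[(b)] If $u=1$ on the support of $f$, then $\nn{\eta(f_0,f_0)}^2+\nn{\eta(\tilde f_0,\tilde f_0)}^2\lesssim\|f\|_{C^{k'}}^4\cD_t$.
\item[(c)] If $t\le\frac18$ and $v$ is supported in $\{|p|\le1-4t\}$, then $|\int v(1-n)|\le C(t)\|v\|_{C^{k'}}\cD_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use repeatedly that $\nn{[X,Y]}\le\|X\|\nn Y+\|Y\|\nn X$. For a unit mode $e$, \eqref{eq:Lie} gives
\begin{align*}
[\eta(e,e),\eta(\tilde e,\tilde e)]&=4\eta(e,\tilde e),\\
[\eta(F,e),\eta(\tilde e,\tilde e)]&=2\eta(F,\tilde e)+2\sigma(F,\tilde e)\eta(e,\tilde e),\\
[\eta(F,e),\eta(H,\tilde e)]&=\eta(F,H)+\sigma(e,H)\eta(F,\tilde e)+\sigma(F,H)\eta(e,\tilde e)+\sigma(F,\tilde e)\eta(e,H).
\end{align*}
Put $x_e=\nn{\eta(e,e)}+\nn{\eta(\tilde e,\tilde e)}$. It follows that $\nn{\eta(e,\tilde e)}\lesssim x_e$ and, for all spinors $F,H$,
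\begin{equation}\label{eq:pivot}
\nn{\eta(F,H)}\lesssim\|H\|\nn{\eta(F,e)}+\|F\|\nn{\eta(H,e)}+\|F\|\|H\|x_e .
\end{equation}
We call $e$ the pivot.

Let $F=\psi_0$, or $F=u_y$ with $|y|\le1$. Then $\sigma(F,\tilde u_0)\ge c$, and $\nn{\eta(F,F)}^2\lesssim\cD_t$ by \eqref{eq:tails}. The identities
\[
[\eta(F,F),\eta(\tilde u_0,\tilde u_0)]=4\sigma(F,\tilde u_0)\eta(F,\tilde u_0),\qquad
[\eta(F,\tilde u_0),\eta(u_0,u_0)]=-2\|u\|^2\eta(F,u_0)
\]
give $\nn{\eta(F,u_0)}^2\lesssim\cD_t$. Let $D(r)=\sup_{|y|\le r}\nn{\eta(u_y,u_0)}$. The pivot $u_{y/2}/\|u\|$ gives $D(2r)\le C(D(r)+\cD_t^{1/2})$, and so $D(r)\lesssim\jp r^k\cD_t^{1/2}$.

The pivots $u_0/\|u\|$ and $u_y/\|u\|$ now give the first bound in (a) for $F,H\in\{\psi,u,\tilde u\}$. If $u=1$ on the support of $f$, then $f_y=\int\check f(y-x)u_x\,dx$. This gives the remaining cases of the first bound, and also (b) with $k'=k+d+1$. The second bound in (a) follows from the first at $y=0$, by using the pivots $a_0$ and $a_y$.

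For (c) we may assume that $v$ is real and that $\|v\|_{C^{k'}}$ is a small constant. Write $4v=(u^{2t}+v)^2-(u^{2t}-v)^2$ and use \eqref{eq:occ1} and (b).
\end{proof}

We put $G^+(z)=\nn{\eta(a_z,R)}^2$ and $G^-(z)=\nn{\eta(a_z,\tilde R)}^2$. Expanding the squares gives $G^+(z)-G^-(z)=\langle\sn(a_z)(\sn(R)-1)\rangle$. Since $|\sn(R)-1|=(\sn(R)-1)^2$, Lemma~\ref{lem:rigid} yields, for every $t$,
\begin{equation}\label{eq:Gpm}
G^\pm\lesssim G+\cD_t,\qquad|G^+-G^-|+\langle|\sn(R)-1|\rangle+\nn{\sn(a_z)-1}^2\lesssim\cD_t .
\end{equation}

\subsection*{Operator bounds}
\begin{lemma}\label{lem:JM}
Let $\gamma_{ji}$ be the annihilation operators of an orthonormal family, and let $0\le m_j,T_i\le1$. Then for all vectors $V_i$,
\[
\sum_jm_j\Bigl\|\sum_iT_i^{1/2}\gamma_{ji}V_i\Bigr\|^2\le\Bigl(\sum_jm_j+\sum_iT_i\Bigr)\sum_i\|V_i\|^2 .
\]
\end{lemma}

\begin{proof}
We may assume that the index sets are finite and, by the layer-cake formula, that $m_1=\dots=m_J=1$. The operator matrix $A=(T_i^{1/2}\gamma_{ji})$ satisfies
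\[
AA^*=\sum_iT_i-\int_0^1X_\theta\,d\theta,\qquad X_\theta=\sum_{j,j'}|j\rangle\langle j'|\otimes\sum_{i:\,T_i>\theta}\gamma_{j'i}^*\gamma_{ji}.
\]
In first quantization, $X_\theta$ is the sum of the transpositions between the auxiliary space $\C^J$ and the $j$-index of each particle with $T_i>\theta$. This is a Jucys--Murphy element acting on a tensor power of $\C^J$. Its eigenvalues are contents (column minus row) of boxes in Young diagrams \cite{Jucys,Murphy}, and by Schur--Weyl duality these diagrams have at most $J$ rows. Hence $X_\theta\ge1-J$ and $\|A\|^2\le J+\sum_iT_i$.
\end{proof}

\begin{lemma}[Averaging over patches]\label{lem:patch}
Let $0\le m(p)\le1$ have bounded support. Let $Z:\R^d\to\C^2\otimes\cH$ be a Schwartz function with Fourier support in $\{|\xi|\le2\lambda\}$. Then for all $L>0$,
\[
\int m(p)\Bigl\|\int e^{-ip\cdot y}c_y\cdot Z(y)\,dy\Bigr\|^2\le\Bigl(\int m+C\lambda^{2d}L^d\Bigr)\int\bigl(1+|y/L|^{2d}\bigr)\|Z(y)\|^2dy .
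\]
The same holds with $e^{ip\cdot y}\tilde c_y$ in place of $e^{-ip\cdot y}c_y$.
\end{lemma}

\begin{proof}
Let $\varpi(y)=(1+|y/L|^{2d})^{-1}$. Compress the multiplication by $\varpi$ to the functions in $L^2(\R^d;\C^2)$ with Fourier support in $\{|\xi|\le2\lambda\}$. The compression has an eigenbasis $\phi_i$ with eigenvalues $0<T_i\le1$, and $\sum_iT_i\lesssim(\lambda L)^d$. Write $Z=\sum_iT_i^{1/2}\phi_i\otimes V_i$. The functions $T_i^{-1/2}\varpi^{1/2}\phi_i$ are orthonormal, so Bessel's inequality gives $\sum_i\|V_i\|^2\le\int\varpi^{-1}\|Z\|^2$.

When $p_j$ runs through a translate of $5\lambda\Z^d$, the functions $e^{-ip_j\cdot y}\phi_i$ are orthonormal. Apply Lemma~\ref{lem:JM} with $m_j=m(p_j)$, and integrate over the translates, which form a set of measure $C\lambda^d$. The field $\tilde c$ obeys the same anticommutation relations as $c$.
\end{proof}

\subsection*{The local spin direction}
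Fix a radial Schwartz function $\varphi\ge0$ with integral one and Fourier support in $B$. For $\lambda\le1$ let $\varphi_\lambda(y)=\lambda^d\varphi(\lambda y)$. Define an operator on $\C^2\otimes\cH$ by
\[
(K^\lambda_y)_{\beta\gamma}=\int\varphi_\lambda(y-z)\,a_{z,\beta}^*a_{z,\gamma}\,dz,
\quad\text{so that}\quad
\langle W,K^\lambda_yW'\rangle=\int\varphi_\lambda(y-z)\langle a_z\cdot W,a_z\cdot W'\rangle\,dz .
\]
As a function of $y$ it has Fourier support in $\{|\xi|\le\lambda\}$. If the spinor $H$ anticommutes with the field $a$, then
\begin{equation}\label{eq:KH}
(K^\lambda_yH^\perp)_\beta=\int\varphi_\lambda(y-z)\,a_{z,\beta}^*\,\eta(a_z,H)\,dz .
\end{equation}

\begin{lemma}\label{lem:K}
Let $0\le b\le1$ be a symbol with bounded support in $\{|p|\ge\frac12\}$.
\begin{enumerate}
\item[(a)] $0\le K_y^\lambda\le1+C\lambda^d$.
\item[(b)] The operators $\int f(y)(K^\lambda_y)_{\beta\gamma}\,b_{y,\alpha}\,dy$ have norm $\lesssim\|f\|_{L^2}$, and likewise with $\tilde b$.
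\item[(c)] With $\sn^\lambda_y=\int\varphi_\lambda(y-z)\sn(a_z)\,dz$,
\begin{equation}\label{eq:split}
\eta(b_y,R)=b_y\cdot K^\lambda_yR^\perp+R\cdot K^\lambda_yb_y^\perp+\eta(b_y,R)(1-\sn^\lambda_y).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The one-body operator $a(p)\varphi_\lambda(y-\cdot)a(p)$ has eigenvalues $0\le\kappa_j\le C\lambda^d$ with sum $1$. In its eigenbasis, $\langle W,K_y^\lambda W\rangle=\sum_j\kappa_j\|\sum_\beta\gamma_{j\beta}W_\beta\|^2$. Apply Lemma~\ref{lem:JM} with $m_j=\kappa_j/\max_l\kappa_l$ and $T_1=T_2=1$.

(b) Call the operator $X$, and write $k_y=(K^\lambda_y)_{\beta\gamma}$ and $q_z=a_{z,\beta}^*a_{z,\gamma}$. These commute with $b$, so
\[
X^*X\le\{X,X^*\}=\iint f(y)\overline{f(y')}\,(b^2)^\vee(y-y')\,k_yk_{y'}^*\,dy\,dy'+\iint[q_{z'}^*,q_z]\,B_{z'}^*B_z\,dz\,dz',
\]
where $B_z=\int f(y)\varphi_\lambda(y-z)b_{y,\alpha}\,dy$. The first term is $\lesssim\|f\|^2$ by Plancherel's theorem. Since $\|[q_{z'}^*,q_z]\|\lesssim|(a^2)^\vee(z-z')|$, the second is $\lesssim\int\|B_z\|^2dz\lesssim\lambda^d\|f\|^2$. The case of $\tilde b$ follows by taking adjoints.

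(c) Apply \eqref{eq:Schouten} to $b_y,R,a_z$. Multiply on the left by $\varphi_\lambda(y-z)a_{z,\beta}^*$, sum over $\beta$ and integrate over $z$.
\end{proof}

\section{Misaligned particles near the Fermi surface}\label{sec:thin}

The stationary vector-valued field
\[
\sr^\lambda(y)=K^\lambda_yc_y^\perp\Omega
\]
describes the removal of a particle which is misaligned with the spins within distance $1/\lambda$. Let $\varsigma_\lambda(\tau)$ be the mass that its spectral measure gives to $\Sh_{\tau/4}$.

\begin{lemma}[Non-concentration]\label{lem:thin}
Let $\lambda,\tau\le\frac18$ with $\lambda^2\le\tau$, and put $\gamma=G_\lambda+\cD_\tau$. Then
\[
\varsigma_\lambda(\tau)\lesssim\Lambda\,(\tau\mu_\tau\gamma)^{1/2}+\tau\gamma+\cN_\tau,
\]
with $\Lambda=1$ if $\lambda\le\tau/4$, and $\Lambda=|\log\tau|$ if $\lambda\ge\tau$.
\end{lemma}

\begin{proof}
Let $u=u^\tau$ and $\psi=\psi^\tau$. At a cost $C\cN_\tau$ we may replace $\sr^\lambda$ by $\sr(y)=K_y^\lambda\psi_y^\perp\Omega$. Let $0\le\zeta\le1$ be a radial cutoff, smooth on the scale $\tau$, equal to $1$ on $\Sh_{\tau/4}$ and supported in $\Sh_{\tau/2}$. Put
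\[
X=\int\check\zeta(y)K_y^\lambda\psi_y^\perp\,dy,\qquad\varsigma=\langle X\Omega,\sr(0)\rangle .
\]
Then $\varsigma$ is the integral of $\zeta$ against the spectral measure of $\sr$. So it suffices to bound $\varsigma$, and we have $\nn X^2\le\varsigma$. Only the values of $\psi$ on $\Sh_{\tau/2+\lambda}$ enter $X$, and therefore $\|X\|\lesssim\tau^{1/2}$ by Lemma~\ref{lem:K}(b).

Insert in $\varsigma$ the projection onto the vectors in which the mode $u_0$ is empty, and its complement. This gives
\begin{equation}\label{eq:thin0}
\varsigma\lesssim\|\eta(\tilde u_0,\tilde u_0)X\Omega\|\,\|\sr(0)\|+\varsigma^{1/2}\sum_\alpha\|u_{0,\alpha}\sr(0)\| .
\end{equation}
By \eqref{eq:KH} and Lemma~\ref{lem:rigid}(a), $\|\sr(0)\|^2\lesssim\gamma$.

\smallskip\noindent\textbf{Step 1: A misaligned particle leaves a hole.} By \eqref{eq:Schouten} we have $2\psi_{0,\alpha}\eta(a_z,\psi_0)=-a_{z,\alpha}\eta(\psi_0,\psi_0)$. Hence
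\[
u_{0,\alpha}a_{z,\beta}^*\eta(a_z,\psi_0)=\delta_{\alpha\beta}\check a(z)\eta(a_z,\psi_0)+a_{z,\beta}^*(\psi-u)_{0,\alpha}\eta(a_z,\psi_0)+\tfrac12a_{z,\beta}^*a_{z,\alpha}\eta(\psi_0,\psi_0).
\]
We apply this to $\Omega$ and integrate against $\varphi_\lambda$. Using $\|\psi-u\|^2\lesssim\tau$, Lemma~\ref{lem:rigid}(a) and \eqref{eq:tails}, we get
\begin{equation}\label{eq:thin1}
\|u_{0,\alpha}\sr(0)\|^2\lesssim\lambda^{2d}\cD_\tau+\tau\gamma+\cN_\tau\lesssim\tau\gamma+\cN_\tau .
\end{equation}

\noindent\textbf{Step 2: $X$ rarely leaves a hole at the origin.} First, $\|X\eta(\tilde u_0,\tilde u_0)\Omega\|^2\lesssim\tau\cD_\tau\le\tau\mu_\tau$. Next, by \eqref{eq:KH} and \eqref{eq:Lie},
\[
[X_\beta,\eta(\tilde u_0,\tilde u_0)]=2\iint\check\zeta(y)\varphi_\lambda(y-z)\,a_{z,\beta}^*\Bigl(\check a(z)\,\eta(\psi_y,\tilde u_0)+\check u(y)\,\eta(a_z,\tilde u_0)\Bigr)dy\,dz .
\]
Since $|\check\zeta|\lesssim\tau$, the first term applied to $\Omega$ has norm
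\[
\lesssim\tau\int(\varphi_\lambda*|\check a|)\,(G+\cD_\tau)^{1/2}\lesssim\tau\gamma^{1/2}.
\]
If $\lambda\le\tau/4$ the second term vanishes, because $\check\zeta\,\varphi_\lambda(\cdot-z)$ has Fourier support in $\Sh_{3\tau/4}$, where $u=0$.

If $\lambda\ge\tau$, we use the decay of the Fourier transforms of spheres and balls. It gives $|\check\zeta(y)|\lesssim\tau\jp y^{-(d-1)/2}\jp{\tau y}^{-2}$ and $|\check u(y)|\lesssim\jp y^{-(d+1)/2}$, so that
\[
|\check\zeta(y)\check u(y)|\lesssim\tau\jp y^{-d}\jp{\tau y}^{-2}.
\]
The mean of $\varphi_\lambda*G+\cD_\tau$ over $\{\jp y\sim2^j\}$ is $\lesssim G_{\min\{2^{-j},\lambda\}}+\cD_\tau\lesssim\jp{2^j\tau}^2\mu_\tau/\tau$. By the Cauchy--Schwarz inequality on each of these sets, the second term applied to $\Omega$ has norm
\[
\lesssim\tau\sum_{j\ge0}\jp{2^j\tau}^{-1}(\mu_\tau/\tau)^{1/2}\lesssim|\log\tau|\,(\tau\mu_\tau)^{1/2}.
\]
Insert these bounds and \eqref{eq:thin1} in \eqref{eq:thin0}, and use Young's inequality.
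\end{proof}

We say that a symbol $f$ is \emph{adapted to $t$} if it is supported in $\Sh_{8t}$ and $|\partial^\alpha f|\le C_\alpha t^{-|\alpha|}$ for all $\alpha$.

\begin{lemma}[Rough shell bound]\label{lem:rough}
If $t\le2^{-8}$ and $f$ is radial and adapted to $t$, then
\[
\nn{\eta(f_0,R)}^2+\nn{\eta(u^t_0,u^t_0)}^2\lesssim\cN_t+(tG_t\,\mu_t)^{1/2}+t^{1/2}\mu_t\lesssim\mu_t .
\]
\end{lemma}

\begin{proof}
Integrate \eqref{eq:split} against $\check f$, with $\lambda=t$ and $b=1$ on $\Sh_{9t}$, and apply the result to $\Omega$. We have $\|\check f\varphi_t(\cdot-z)\|_{L^2}\lesssim t^{1/2}\,t^d\jp{tz}^{-d-3}$. By \eqref{eq:KH} and \eqref{eq:Gpm}, the first and third terms therefore have squared norm $\lesssim t(G_t+\cD_t)$. The second has squared norm $\lesssim\varsigma_t(32t)$. Lemma~\ref{lem:thin} now gives the bound on $\eta(f_0,R)$.

Next let $f=\psi^t-u^t$ and $h=\psi^t+u^t$. Then $\eta(u^t_0,u^t_0)=\eta(\psi^t_0,\psi^t_0)-\eta(f_0,h_0)$. By \eqref{eq:pivot} with pivot $R$, $\nn{\eta(f_0,h_0)}^2\lesssim\nn{\eta(f_0,R)}^2+t\cD_t$. We conclude by \eqref{eq:tails}.
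\end{proof}

\section{An approximate Pauli principle}\label{sec:Pauli}

We now show that the two squares in \eqref{eq:occ2} cancel to leading order, up to a term with the good sign. Let $\eps=10^{-3}$ and $0<t\le t_1$, where $t_1=t_1(d)$ is small. Put
\[
\lambda=t^{9/10},\qquad\tau=t^{19/20},\qquad b=\psi^{10\lambda}-u^{10\lambda},
\]
so that $b=1$ on $\Sh_{10\lambda}$. For $2/t\le\ell\le t^{-1-\eps}$ let $\chi(y)=\ell^{-d/2}\chi_1(y/\ell)$. Here $\chi_1$ is a fixed real radial Schwartz function of norm one with Fourier support in $B$. For $p\in\Sh_{4t}$ define
\begin{gather*}
e_p=\int\chi(y)e^{-ip\cdot y}c_y\,dy,\qquad
T_p=\int\chi(y)e^{ip\cdot y}\,\tilde b_y\cdot K_y^\lambda\tilde R^\perp\,dy,\\
Y_p=\eta(\tilde e_p,\tilde R)\Omega-T_p\Omega .
\end{gather*}
In both integrals $b$ and $c$ are interchangeable. We write $W=\tilde R^\perp\Omega$.

\begin{lemma}[Shell inequality]\label{lem:shell}
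Let $d\ge2$, and let $0\le m\le1$ be supported in $\{t/2\le1-|p|\le2t\}$. Then
\[
\int\bigl(m*|\hat\chi|^2\bigr)(1-n)\ge\int m(p)\|Y_p\|^2-Ct^\eps\mu_t .
\]
\end{lemma}

\begin{proof}
Write $\mu=\mu_t$ and $K_y=K^\lambda_y$. Put
\[
g^\pm=\int\chi^2\,(\varphi_\lambda*G^\pm),\qquad\bar g=G_{1/\ell}+\cD_t .
\]
By \eqref{eq:Gpm} and the definition of $\cM$,
\begin{equation}\label{eq:sizes}
g^\pm\lesssim\bar g\lesssim t^{-1-2\eps}\mu,\qquad|g^+-g^-|\lesssim\mu,\qquad\nu G_\nu+\cD_\nu\le\mu\quad(t\le\nu\le\tfrac14).
\end{equation}
Also $\cN_{8\tau}\le\cM/(s\tau)\le(t/\tau)\mu$. So Lemma~\ref{lem:thin} gives
\begin{equation}\label{eq:vs}
\varsigma:=\varsigma_\lambda(8\tau)\lesssim\bigl(|\log t|\,(\tau/\lambda)^{1/2}+t/\tau\bigr)\mu\lesssim t^{1/50}\mu .
\end{equation}
The fields $K_yb_y^\perp\Omega$ and $\sr^\lambda(y)$ agree at all frequencies in $\Sh_{2\tau}$.

\smallskip\noindent\textbf{Step 1: Removing a singlet.} Integrating \eqref{eq:split} against $\chi(y)e^{-ip\cdot y}$ gives three terms,
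\[
\eta(e_p,R)\Omega=\mathrm I_p+\mathrm{II}_p+\mathrm{III}_p .
\]
By Lemma~\ref{lem:K}(a), $\|K_yR^\perp\Omega\|^2\le(1+C\lambda^d)(\varphi_\lambda*G^+)(y)$. Apply Lemma~\ref{lem:patch} to $Z(y)=\chi(y)K_yR^\perp\Omega$ with $L=t^{-11/10}$. \emph{Since $d\ge2$}, we have $\lambda^{2d}L^d=t^{7d/10}\le t^{7/5}$, while $\int m\lesssim t$. Thus
\begin{equation}\label{eq:I}
\int m\|\mathrm I_p\|^2\le\Bigl(\int m+Ct^{7/5}\Bigr)(1+C\lambda^d)\bigl(g^++C(\ell/L)^{2d}\bar g\bigr)\le g^+\!\int m+Ct^{1/4}\mu .
\end{equation}
The same argument with $Z(y)=\chi(y)K_yW$ gives
\begin{equation}\label{eq:T}
\int m\|T_p\Omega\|^2\le g^-\!\int m+Ct^{1/4}\mu .
\end{equation}
Next, $\int m\|\mathrm{II}_p\|^2\lesssim\varsigma$, because $m*|\hat\chi|^2\le\1_{\Sh_{2\tau}}$. By Plancherel's theorem, $\int m\|\mathrm{III}_p\|^2\lesssim\|b\|^2\cD_t\lesssim\lambda\mu$. The cross terms with $\mathrm I_p$ are then $\lesssim(t^{-2\eps}t^{1/50})^{1/2}\mu$. Hence
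\begin{equation}\label{eq:upper}
\int m\,\nn{\eta(e_p,R)}^2\le g^+\!\int m+Ct^\eps\mu .
\end{equation}

\noindent\textbf{Step 2: Adding a singlet.} Write $\eta_p=\eta(\tilde e_p,\tilde R)$. The adjoint of $\tilde b_{y,\beta}$ is $b^\perp_{y,\beta}$, and $[b_y^\perp,\eta_p]=\chi(y)e^{ip\cdot y}\tilde R^\perp$. Therefore
\[
\langle T_p\Omega,\eta_p\Omega\rangle=g^-+E_p,\qquad E_p=\int\chi(y)e^{-ip\cdot y}\langle W,K_y\,\eta_p\,b_y^\perp\Omega\rangle\,dy,
\]
and consequently
\begin{equation}\label{eq:lower}
\nn{\eta_p}^2=\|Y_p\|^2+2g^-+2\operatorname{Re}E_p-\|T_p\Omega\|^2 .
\end{equation}
We claim that $|\int mE_p|\lesssim t^\eps\mu$. To prove this we split $W=K^\tau_yW+(1-K^\tau_y)W$, and correspondingly $E_p=E'_p+E''_p$. In both parts the integration over $p$ is handled by the operator bound
\begin{equation}\label{eq:pint}
\Bigl\|\int m(p)e^{-ip\cdot y}\eta_p\Bigr\|\lesssim\|\chi\,\check m(\cdot-y)\|_{L^2}\lesssim t^{1/2}\|\chi\|_\infty .
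\end{equation}
Note that $\|\chi\|_\infty|\chi|$ is an averaging weight on the scale $\ell$.

The operators $K_y$ and $\eta_p$ commute, and $\chi(y)K_y^\tau W$ has frequencies at most $\tau+t$. So in $E_p'$ we may replace $K_yb_y^\perp\Omega$ by its spectral projection onto $\Sh_{2\tau}$, which has norm $\varsigma^{1/2}$ at every $y$. Since $\|K^\tau_yW\|^2\lesssim(\varphi_\tau*G^-)(y)$, we obtain
\[
\Bigl|\int mE'_p\Bigr|\lesssim(t\,\bar g\,\varsigma)^{1/2}\lesssim t^\eps\mu .
\]

For the second part, the definition of $K_y$ gives
\[
E''_p=\iint\chi(y)e^{-ip\cdot y}\varphi_\lambda(y-z)\bigl\langle a_z\cdot(1-K_y^\tau)W,\ \eta_p\,\eta(a_z,b_y)\Omega\bigr\rangle\,dz\,dy .
\]
By \eqref{eq:pivot} with pivot $a_y$, and by Lemma~\ref{lem:rigid}(a),
\begin{equation}\label{eq:ab}
\int\varphi_\lambda(y-z)\nn{\eta(a_z,b_y)}^2dz\lesssim\lambda G_\lambda+\cD_{10\lambda}\lesssim\mu .
\end{equation}
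Let $A=(a^2)^\vee$. The anticommutation relations and \eqref{eq:Schouten}, applied to $a_z,\tilde R,a_x$, give
\[
\sum_\beta a_{z,\beta}a_{x,\beta}^*\,\eta(a_x,\tilde R)=\eta(a_z,\tilde R)\,\sn(a_x)+A(z-x)\,\eta(a_x,\tilde R)+\sum_\beta a_{x,\beta}^*\tilde R_\beta\,\eta(a_x,a_z).
\]
Apply this to $\Omega$ and integrate against $\varphi_\tau(y-x)$. The left side becomes $a_z\cdot K^\tau_yW$. Since $a_z\cdot W=\eta(a_z,\tilde R)\Omega$, it follows that
\[
\int\varphi_\lambda(y-z)\|a_z\cdot(1-K^\tau_y)W\|^2dz\lesssim\cD_t+\tau^{2d}(\varphi_\lambda*|A|*G^-)(y)+G_\tau .
\]
Together with \eqref{eq:pint}, \eqref{eq:ab} and \eqref{eq:sizes}, this yields
\[
\Bigl|\int mE''_p\Bigr|\lesssim\bigl(t\,(\cD_t+\tau^{2d}\bar g+G_\tau)\,\mu\bigr)^{1/2}\lesssim(t/\tau)^{1/2}\mu,
\]
which proves the claim.

Finally, integrate \eqref{eq:occ2} with $e=e_p$ against $m$. The left side becomes $\int(m*|\hat\chi|^2)(1-n)$. By \eqref{eq:T}, \eqref{eq:upper}, \eqref{eq:lower} and \eqref{eq:Gpm}, the right side is at least $\int m\|Y_p\|^2+(g^--g^+)\int m-Ct^\eps\mu$. The middle term is $O(t\mu)$ by \eqref{eq:sizes}.
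\end{proof}

Call a smooth radial function $v\ge0$ on the open ball $B$ a \emph{$\delta$-weight} if it is supported in $\{1-|p|\le2\delta\}$ and
\[
|\partial^\alpha v(p)|\le C_\alpha w_r\,r^{-|\alpha|},\qquad r=1-|p| .
\]
For $r\le\frac12$ the function $w=1-|p|^{2s}$ satisfies these derivative bounds, and also $w\ge cw_r$, uniformly in $s$.

\begin{proposition}[Approximate Pauli principle]\label{prop:Pauli}
If $\delta\le t_1/4$ and $v$ is a $\delta$-weight, then
\[
\int_Bv\,(1-n)\ge-C\delta^\eps\cM .
\]
\end{proposition}

\begin{proof}
By a dyadic partition of unity, $v=C\sum_tw_tm_t$, summed over dyadic $t\le4\delta$. Here each $m_t$ is radial, adapted to $t$, and as in Lemma~\ref{lem:shell}. It suffices to show that $\int m(1-n)\ge-Ct^\eps\mu_t$ for $m=m_t$.

Take $\ell=t^{-1-\eps}$. Then $h=t^{-\eps}(m-m*|\hat\chi|^2)$ is adapted to $t$, and it is supported in $\{t/4\le1-|p|\le4t\}$. The symbol $\zeta=((u^{t/8})^2-(u^{4t})^2)^{1/2}$ is adapted to $t$ and equals $1$ on this set. For a large constant $C_0$, the symbol $f=\zeta\,(C_0+h)^{1/2}$ is also adapted to $t$, and
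\[
m=m*|\hat\chi|^2+t^\eps(f^2-C_0\zeta^2).
\]
Lemma~\ref{lem:shell} handles the first term. By \eqref{eq:occ2}, \eqref{eq:Gpm} and Lemma~\ref{lem:rough}, $\int f^2(1-n)\ge-C\mu_t$. By \eqref{eq:occ1}, $\int\zeta^2(1-n)\lesssim\cD_{t/8}+\cD_{4t}\lesssim\mu_t$.
\end{proof}

\section{Spin stiffness}\label{sec:stiff}

A spin texture of frequency $t$ blurs the Fermi surface by $t$. We use the remainder $\|Y_p\|^2$ to make this quantitative. Take $\ell=2/t$ in the definition of $\chi$, and put, for any $t>0$,
\[
\Phi_q(y)=\chi(y)^2\cos(q\cdot y),\qquad
\Gamma_t=-\operatorname*{mean}_{|q|=4t}\iint\Phi_q(z)\Phi_q(z')\,G(z-z')\,dz\,dz' .
\]
The function $\Phi_q$ has Fourier support in $\{3t\le|\xi|\le5t\}$. Let $m_t^*=m*|\hat\chi|^2$, where $m$ is the indicator function of $\{t\le1-|p|\le2t\}$.

\begin{lemma}\label{lem:stiff}
For $t\le t_1$,
\[
c\,t\,[\Gamma_t]_+\le\int m_t^*(1-n)+\int_{1+t\le|p|\le1+4t}n+Ct^\eps\mu_t .
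\]
\end{lemma}

\begin{proof}
Fix $|q|=4t$. The momenta $p\in\operatorname{supp}m$ with $p\cdot q\ge\frac72t|p|$ form a set of measure at least $ct$. For these $p$, the mode $e_{p+q}$ has momenta in $\{1+t\le|\cdot|\le1+4t\}$, so it commutes with $\eta(\tilde e_p,\tilde R)$. Hence
\[
\int\chi(y)^2e^{-iq\cdot y}K^\lambda_yW\,dy=[e_{p+q}^\perp,T_p]\Omega=\bigl(\eta(\tilde e_p,\tilde R)-T_p\bigr)e_{p+q}^\perp\Omega-e_{p+q}^\perp Y_p .
\]
The left side is independent of $p$, and $\|T_p\|\lesssim1$ by Lemma~\ref{lem:K}(b). Integrate the squared norm over these $p$, and do the same for $-q$. This gives
\begin{equation}\label{eq:st1}
t\,\|K(\Phi_q*\varphi_\lambda)W\|^2\lesssim\int m\|Y_p\|^2+\int_{1+t\le|p|\le1+4t}n,
\end{equation}
where $K(\Phi)_{\beta\gamma}=\int\Phi(z)a_{z,\beta}^*a_{z,\gamma}\,dz$. Since $\|K(\Phi)W\|\lesssim\int|\Phi|\sqrt{G^-}$, removing the convolution with $\varphi_\lambda$ in \eqref{eq:st1} costs at most $C(t/\lambda)^2\,t(G_t+\cD_t)\lesssim t^\eps\mu_t$.

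Now let $K=K(\Phi_q)$, $\sn=K_{11}+K_{22}$ and
\[
\Sigma=\iint\Phi_q(z)\Phi_q(z')\,\eta(a_z,a_{z'})^*\eta(a_z,a_{z'})\,dz\,dz' .
\]
The entries of $K$ are second quantizations of the self-adjoint one-body operator $a(p)\Phi_qa(p)$. Let $K'\ge0$ be the matrix built in the same way from the square of this operator. Normal ordering gives $K_{12}K_{21}-K_{11}K_{22}=K'_{11}-\frac12\Sigma$ and $[K_{11},K_{12}]=K'_{12}$, and likewise with $1$ and $2$ exchanged. In other words,
\[
K^2-\sn K=K'-\tfrac12\Sigma,\qquad\text{so that}\qquad-\langle W,\Sigma W\rangle\lesssim\|KW\|^2+\|\sn W\|^2 .
\]
Since $\int\Phi_q=0$, we have $\sn=\int\Phi_q(z)(\sn(a_z)-1)\,dz$, and $\|\sn W\|^2\lesssim\cD_t$ by \eqref{eq:Gpm}. The operator $\Sigma$ is bounded and commutes with $R$. So, again by \eqref{eq:Gpm},
\[
\langle W,\Sigma W\rangle=\langle\Sigma\,(2-\sn(R))\rangle=\langle\Sigma\rangle+O(\cD_t).
\]
The mean of $-\langle\Sigma\rangle$ over $q$ is $\Gamma_t$. We conclude by \eqref{eq:st1} and Lemma~\ref{lem:shell}.
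\end{proof}

The numbers $\Gamma_t$ in turn control the averages of $G$.

\begin{lemma}\label{lem:G}
For all $t_0,t'\in(0,\frac14]$,
\[
\sup_{0<\nu\le1/4}w_\nu\,\nu G_\nu+\int_{1/s}^{1/4}G_\nu\,d\nu\le C\int_0^{t_0}w_t[\Gamma_t]_+\,dt+C(t_0)\,\cD_{t'} .
\]
\end{lemma}

\begin{proof}
By scaling, the mean of $|\hat\Phi_q(\xi)|^2$ over $q$ equals $U(|\xi|/t)$, for a fixed nonzero function $U\ge0$ supported in $[3,5]$. Define $\kappa_\nu$ by
\[
\hat\kappa_\nu(\xi)=\int_0^\infty U(|\xi|/t)\,e^{-t^2/\nu^2}\frac{dt}t=\int_3^5U(r)\,e^{-|\xi|^2/(r\nu)^2}\frac{dr}r .
\]
This is a positive mixture of Gaussians. Hence $\kappa_\nu\ge0$, and $\kappa_\nu(z)\ge c\nu^d$ for $|z|\le1/\nu$. For $\nu\le1$,
\[
\int\kappa_\nu G=\int\kappa_1G+\int_0^\infty\bigl(e^{-t^2}-e^{-t^2/\nu^2}\bigr)\Gamma_t\,\frac{dt}t .
\]
By Lemma~\ref{lem:rigid}(a), the first term and the part $t\ge t_0$ of the integral are at most $C(t_0)\cD_{t'}$. Since $G\ge0$, we have $G_\nu\lesssim\sum_{j\ge0}2^{-3j}\int\kappa_{2^{-j}\nu}G$. Therefore
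\[
G_\nu\lesssim C(t_0)\cD_{t'}+\int_0^{t_0}\min\{1,t^2/\nu^2\}\,[\Gamma_t]_+\frac{dt}t .
\]
It remains to note that $w_\nu\nu\min\{1,t^2/\nu^2\}\le tw_t$ and $\int_{1/s}^\infty\min\{1,t^2/\nu^2\}\,d\nu\le2tw_t$.
\end{proof}

\section{Conclusion of the proof}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:stat}]
For $\delta\le t_1/4$ put
\[
H_\delta=\int(u^\delta)^2(1-n),\qquad v^\delta=w\,\bigl(1-(u^\delta)^2\bigr),\qquad S_\delta=\int_Bv^\delta(1-n).
\]
The $C^{k'}$-norm of $|p|^{2s}(u^\delta)^2$ tends to zero as $s\to\infty$. By Lemma~\ref{lem:rigid}(c) and Proposition~\ref{prop:Pauli},
\begin{equation}\label{eq:E}
\cE=\cP+H_\delta+S_\delta+o(1)\cM,\qquad S_\delta\ge-C\delta^\eps\cM .
\end{equation}
Here $o(1)\to0$ as $s\to\infty$, uniformly in the state and for $\delta$ bounded away from zero. Moreover, by \eqref{eq:occ1} and Lemma~\ref{lem:rough},
\begin{equation}\label{eq:D}
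\cD_\delta\le4\|u^\delta\|^2H_\delta+C\bigl(\cN_\delta+(\delta G_\delta\,\mu_\delta)^{1/2}+\delta^{1/2}\mu_\delta\bigr).
\end{equation}
We use these relations twice, with different values of $\delta$.

\smallskip\noindent\textbf{Step 1: Reduction to short distances.} Let $\delta_0\le t_1/4$, to be fixed below, and put
\[
\cD=\inf_{t\le\delta_0/2}\cD_t,\qquad\mathcal B=[\cE]_++C_1\cD,\qquad\mathcal A=\mathcal B+\delta_0^\eps\cM .
\]
Here $C_1=C_1(\delta_0)$ is large, and $s$ is so large that $|o(1)|\le\delta_0^\eps$ in \eqref{eq:E} at $\delta=\delta_0$. By Lemma~\ref{lem:rigid}(b),
\begin{equation}\label{eq:coarse}
|H_{\delta_0}|\le C_1\cD,\qquad\cD_\nu\le C_1\cD+\cN_\nu\quad(\delta_0\le\nu\le\tfrac14).
\end{equation}
So \eqref{eq:E} gives $\cP+|S_{\delta_0}|\lesssim\mathcal A$. By \eqref{eq:tails}, $s\nu\,\cN_\nu\lesssim\mathcal A$ for all $\nu$.

Let $t_0=\delta_0/4$, and let $v$ be one of the functions
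\[
\int_0^{t_0}w_t\,m_t^*\,\frac{dt}t,\qquad w_\nu\bigl((u^\nu)^2-(u^{\delta_0})^2\bigr)\quad(\nu\le\delta_0).
\]
Each is a $\delta_0$-weight with $v\lesssim v^{\delta_0}$. Hence $v^{\delta_0}-cv$ is a $\delta_0$-weight for a small constant $c$, and Proposition~\ref{prop:Pauli} gives
\[
c\int v(1-n)\le S_{\delta_0}+C\delta_0^\eps\cM\lesssim\mathcal A .
\]

We use the first choice of $v$ together with Lemma~\ref{lem:stiff}, integrated against $w_t\,dt/t$. The particles outside the Fermi ball contribute at most $C\cP$, since $|p|^{2s}-1\ge2s(|p|-1)$. Thus $\int_0^{t_0}w_t[\Gamma_t]_+dt\lesssim\mathcal A$, and Lemma~\ref{lem:G} yields
\begin{equation}\label{eq:Gfinal}
\sup_\nu w_\nu\,\nu G_\nu+\int_{1/s}^{1/4}G_\nu\,d\nu\lesssim\mathcal A .
\end{equation}
The second choice of $v$ gives $w_\nu H_\nu\lesssim\mathcal A$ for $\nu\le\delta_0$. With \eqref{eq:D}, \eqref{eq:coarse} and \eqref{eq:Gfinal} we obtain $w_\nu\cD_\nu\lesssim\mathcal A+(\mathcal A\cM)^{1/2}$ for all $\nu$.

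Altogether $\cM\lesssim\mathcal A+(\mathcal A\cM)^{1/2}$, so $\cM\le C(\mathcal B+\delta_0^\eps\cM)$ with $C$ independent of $\delta_0$. We now fix $\delta_0$ such that $C\delta_0^\eps\le\frac12$. This also fixes $C_1$. Since $\cM<\infty$, we have proved that
\begin{equation}\label{eq:step1}
\cM+\cP+\int_{1/s}^{1/4}G_\nu\,d\nu\lesssim\mathcal B .
\end{equation}

\noindent\textbf{Step 2: Choice of a good scale.} Let $\theta>0$ be small. Choose $\delta_2\le\delta_0/2$ with $\delta_2^\eps\le\theta$, and put $\delta_1=\delta_2e^{-1/\theta^2}$. Take $s\ge1/(\theta\delta_1)$ so large that $|o(1)|\le\theta$ in \eqref{eq:E} for all $\delta\in[\delta_1,\delta_2]$.

By \eqref{eq:step1} there is a $\delta\in[\delta_1,\delta_2]$ with $\delta G_\delta\lesssim\theta^2\mathcal B$. For this $\delta$ we have $\mu_\delta=\cM$ and $\cN_\delta\le\theta\cM$. Since $\cP\ge0$, \eqref{eq:E} gives $H_\delta\le\cE+C\theta\mathcal B$. Hence, by \eqref{eq:D},
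\[
\cD\le\cD_\delta\le4\|u^\delta\|^2\cE+C\theta\bigl([\cE]_++C_1\cD\bigr).
\]
Fix $\theta$ such that $C\theta\le1$ and $C\theta C_1\le\frac12$. All conditions on $s$ now depend only on $d$, and they determine $s_0(d)$. We arrive at
\[
0\le\tfrac12\cD\le4\|u^\delta\|^2\cE+[\cE]_+ .
\]
This is impossible if $\cE<0$. Thus $\cE\ge0$ and $\mathcal B\lesssim\cE$, and the theorem follows from \eqref{eq:step1}.
\end{proof}

\end{document}
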